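\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Strain from two moments]{Determination of a generic strain field from two moments of its histogram ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 44A12, 35R30; Secondary 35N10, 74G75}
\keywords{Histogram tomography, Bragg edge strain tomography, longitudinal ray transform, Saint-Venant operator, partial data}

\begin{document}

\begin{abstract}
We consider the recovery of a symmetric tensor field from the distributions of its longitudinal component along lines. In neutron strain tomography these distributions are the profiles of the Bragg edges, and their means miss the potential part of the strain. We show that in three dimensions the means and the variances together determine a generic strain field among all smooth fields. Neither equilibrium nor the elastic moduli are used. The recovery is H\"older stable, and uniqueness persists for partial data. A generic compatible strain is determined up to at most one explicit mirror image, which the third moment excludes. For generic fields of rank $m$, in any dimension, $m+2$ moments suffice. Genericity cannot be dropped: a continuum of compatible strains can have the same distributions on all lines.
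\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set. We regard a symmetric tensor field of rank $m$ as a function $f(x,\theta)$ which, for each $x$, belongs to the space $S^m$ of forms of degree $m$ in $\theta\in\R^n$. Fields are multiplied as functions. Unless stated otherwise they are real, and are restrictions to $\ol\Omega$ of smooth fields on $\R^n$. The transport operator
\[
X=\theta\cdot\nabla_x
\]
is the symmetrized gradient. A strain is a field of rank two. It is \emph{compatible} if $f=Xv$ for a field $v$ of rank one, the displacement. The longitudinal ray transform is
\begin{equation}\label{lrt}
If(x,\theta)=\int_{\{t:\ x+t\theta\in\Omega\}}f(x+t\theta,\theta)\,dt,\qquad |\theta|=1.
\end{equation}

The mean shift of a Bragg edge in the neutron transmission spectrum of a polycrystal gives $If$, where $f$ is the strain. As Lionheart and Withers pointed out \cite{LW}, this does not determine $f$, since $I(Xv)=0$ whenever $v$ vanishes on $\partial\Omega$. Lionheart \cite{L} then observed that the shape of the edge carries more information. In his model it gives the \emph{histogram} $Hf(x,\theta)$, the image of the measure $dt$ in \eqref{lrt} under $t\mapsto f(x+t\theta,\theta)$. The moments of the histogram are
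\begin{equation}\label{data}
If,\quad I(f^2),\quad I(f^3),\ \dots
\end{equation}
Since $\Omega$ is known, the first two amount to the position and the width of the edge. The measurement of the second is studied in \cite{Fog}. The inverse problem considered here is whether the histograms, or finitely many of the moments \eqref{data}, determine $f$ together with its potential part.

The main result, Theorem \ref{main}, shows that two moments determine every strain in an open dense set when $n=3$. The competing field is arbitrary, and no boundary values are prescribed. One moment never suffices, so the number two is optimal. The theorem includes a H\"older estimate and uniqueness from partial data. With $m+2$ moments it holds for every rank $m\ge2$ and every dimension.

Compatible strains are not generic among all strains and need a separate argument. For a generic displacement, Theorem \ref{compatible} lists all the fields with the same two moments. There are at most two, and the third moment separates them. In the other direction, Proposition \ref{twist} shows that even the full histograms do not determine every compatible strain. Thus uniqueness fails in general and holds generically. We do not classify all the exceptional fields. Our generic conditions are algebraic conditions on jets, and we do not compute them. For full histograms and a known surface strain, Theorem \ref{explicit} gives a condition that can be checked by hand.

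Earlier reconstructions supplement $If$ with the equations of equilibrium and Hooke's law; see \cite{Hen,W1,W2}. For vector fields, higher moments were used by Andersson \cite{A} in Doppler tomography, and \cite{L} gives a procedure for recovering the potential part. For rank two, \cite{L} derives from the moments a nonlinear system of partial differential equations for the strain. We know of no previous uniqueness theorem for that system, or for the histogram transform in rank at least two.

As in \cite{L}, we pass from the moments to differential equations. We then count the jets of pairs of distinct solutions, and find that there are too few of them to account for a generic field. Counting jets is a classical tool for generic differential operators; compare Gromov's theorem on the inversion of generic underdetermined linear systems \cite[Section 2.3.8]{Gr}. The difficulty here is that the principal symbols annihilate potential fields. The missing rank is found in lower order terms, by integrating by parts along lines.

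\section{Remarks on the invariances of the forward problem}

A field $K$ on a connected open set is a \emph{Killing tensor} if $XK=0$. A Killing tensor of rank $p$ is a polynomial of degree at most $p$ in $x$; see \cite[Chapter 2]{Sh}. It therefore extends to $\R^n$, and $K(x+t\theta,\theta)$ is independent of $t$. In particular
\begin{equation}\label{killing}
I(KF)=K\,IF
\end{equation}
for every field $F$. If $IK$ vanishes for all $x$ and an open set of directions, then $K=0$.

\begin{prop}\label{mirror}
Let $K$ be a Killing tensor of the same rank as $f$. On every line on which $If=IK$, the fields $f$ and $2K-f$ have the same first two moments.
\end{prop}

\begin{proof}
With $g=2K-f$ we have $g-f=2(K-f)$ and $g^2-f^2=4K(K-f)$. Apply \eqref{killing}.
\end{proof}

The next ambiguity affects all the moments.

\begin{prop}\label{twist}
There is a continuum of distinct strains $Xv$, with $v$ smooth and compactly supported in $\Omega$, which have the same histogram on every line.
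\end{prop}

\begin{proof}
Choose infinitely many disjoint closed balls $B_i$, with centers $x_i$, in a compact subset of $\Omega$. Fix an antisymmetric matrix $A\ne0$, and put
\[
v_i(x,\theta)=\chi_i(|x-x_i|^2)\;\theta\cdot A(x-x_i).
\]
Here $\chi_i$ is smooth, and is chosen so that $v_i\neq0$ is supported in $B_i$ and $\|v_i\|_{C^i}\le2^{-i}$. Since $\theta\cdot A\theta=0$,
\[
Xv_i=2\chi_i'(|x-x_i|^2)\,\big(\theta\cdot(x-x_i)\big)\big(\theta\cdot A(x-x_i)\big)\not\equiv0 .
\]
On each chord of $B_i$ with direction $\theta$, this function is odd about the midpoint. Its distribution on the chord is therefore unchanged by a change of sign. Hence all the fields $X\sum_i\pm v_i$ have the same histograms.
\end{proof}

\section{Ingredients from tensor tomography and algebraic geometry}

For a field $F=\sum_{|\alpha|=p}F_\alpha(x)\theta^\alpha$ and an antisymmetric matrix $A$, let
\[
W_AF=\sum_{|\alpha|=p}(A\nabla)^\alpha F_\alpha .
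\]
This is a form of degree $p$ in $A$, and $WF$ denotes the vector of its coefficients. Up to normalization, $W$ is the Saint-Venant operator \cite[Chapter 2]{Sh}. We write $F\equiv F'$ if $F-F'$ is in the range of $X$. Since $(A\nabla)\cdot\nabla=0$,
\begin{equation}\label{WX}
F\equiv F'\quad\text{implies}\quad WF=WF'.
\end{equation}
Conversely, by Saint-Venant's theorem, a strain with $WF=0$ on a ball is compatible there. If $K$ is a Killing tensor, then $WK$ is constant. For a field $F$, a constant form $b(\theta)$ and a scalar function $\psi(x)$, the definition and Leibniz's rule give
\begin{equation}\label{parts}
W_A(b\psi)=b(A\nabla)\psi,\qquad F\,(-X)^i(b\psi)\equiv (X^iF)\,b\psi .
\end{equation}

It is well known that $IF$ determines $WF$. We need the following versions of this fact.

\begin{prop}\label{linear}
Let $F$ be a field of rank $p$.

(i) If $IF(x,\theta)=0$ for all $x$ and all $\theta$ in a nonempty open subset of the sphere, then $WF=0$ in $\Omega$.

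(ii) If $IF=0$ on all lines missing a compact convex set $Z$, then $WF=0$ in $\Omega\setminus Z$.

(iii) If $|\alpha|+p\le r$, $0<\epsilon\le1$, $x\in\Omega$ and $\operatorname{dist}(x,\partial\Omega)>\epsilon$, then
\[
|\partial^\alpha WF(x)|\le C\big(\epsilon^{-n-r}\sup|IF|+\epsilon\|F\|_{C^{r+1}(\ol\Omega)}\big),
\]
where $C$ depends only on $\Omega$ and $r$.
\end{prop}

\begin{proof}
Let $F_0$ be the extension of $F|_\Omega$ by zero. Taking Fourier transforms in $x$, we have
\begin{equation}\label{slice}
\widehat{W_AF_0}(\xi)=\mathrm i^p\widehat{F_0}(\xi,A\xi),\qquad
\widehat{F_0}(\xi,\theta)=\int_{\theta^\perp}e^{-\mathrm i x\cdot\xi}IF(x,\theta)\,dx,
\end{equation}
the latter for unit vectors $\theta\perp\xi$. Note that $A\xi\perp\xi$. In case (i), the analytic function $\widehat{F_0}(\xi,A\xi)$ of $(\xi,A)$ vanishes on a nonempty open set, and hence identically.

For (ii), let $\mathcal R$ be the Radon transform over the hyperplanes $x\cdot\omega=s$. Then
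\[
\mathcal R(W_AF_0)(\omega,s)=\partial_s^p\,\mathcal R[F_0(\cdot,A\omega)](\omega,s).
\]
If $A\omega\ne0$, a hyperplane with normal $\omega$ that misses $Z$ is a union of lines parallel to $A\omega$ that miss $Z$. Thus $\mathcal R(W_AF_0)$ vanishes on the hyperplanes missing $Z$. Helgason's support theorem \cite[Chapter I]{Hel} states that a compactly supported distribution with this property is supported in $Z$.

For (iii), formula \eqref{slice} gives $|\widehat{WF_0}(\xi)|\le C|\xi|^p\sup|IF|$. The convolution of $\partial^\alpha WF_0$ with a standard mollifier of radius $\epsilon$ is therefore bounded by $C\epsilon^{-n-r}\sup|IF|$. At $x$ it differs from $\partial^\alpha WF(x)$ by at most $C\epsilon\|F\|_{C^{r+1}}$.
\end{proof}

We next define genericity. For a function $y$ with $N$ components, $j^ry(x)$ is the Taylor polynomial of degree $r$ of $y(x+\cdot)$ at the origin. It belongs to the space $J^r$ of $\C^N$-valued polynomials of degree at most $r$. A complex algebraic set $\Sigma\subset J^r$ is \emph{thin} if its codimension exceeds $n$. We say that $y$ \emph{avoids $\Sigma$ on $E$} if $j^ry(x)\notin\Sigma$ for all $x\in E$. A finite union of thin sets, pulled back to a common order $r$, is thin. The next lemma is an elementary case of Thom's transversality theorem.

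\begin{lemma}\label{generic}
Let $\Sigma\subset J^r$ be thin and $y$ be smooth on $\R^n$. For almost every real polynomial $q\in J^r$, the function $y+q$ avoids $\Sigma$ on $\R^n$. The functions avoiding $\Sigma$ on $\ol\Omega$ form a $C^r$-open and $C^\infty$-dense set.
\end{lemma}

\begin{proof}
The real points of $\Sigma$ form a finite union of submanifolds of real codimension greater than $n$. Map such a point $z$ and $x\in\R^n$ to the polynomial $q$ with $j^rq(x)=z-j^ry(x)$. This map is smooth and its domain has smaller dimension than its target. Its image, which is the set of exceptional $q$, has measure zero. Openness follows from the compactness of $\ol\Omega$.
\end{proof}

Multiplying $q$ by cutoff functions and using Baire's theorem, we also see that avoiding $\Sigma$ on $\Omega$ is a residual property among the smooth functions that vanish on $\partial\Omega$.

We now come to the dimension count, in which all polynomials are complex. Let $y=(y',y'')$, where $y'$ has $N$ components and $y''$ has $N'\ge0$ components. Let $\lambda$ be a finite dimensional parameter. Consider tensor fields $T_1(y,\lambda),\dots,T_k(y,\lambda)$, of ranks $p_1,\dots,p_k$, whose coefficients are polynomials in $x$, $\lambda$ and finitely many derivatives of $y$. Let $d$ bound the orders of the operators $y\mapsto WT_j(y,\lambda)$.

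Fix a polynomial $y$ and a value of $\lambda$. Suppose that a differential operator $B$ with constant coefficients and polynomial fields $c_j$ of rank $p_j$ satisfy
\begin{equation}\label{column}
\frac{d}{d\epsilon}\Big|_{\epsilon=0}T_j(y+\epsilon B\psi,\lambda)\equiv c_j\psi,\qquad 1\le j\le k,
\end{equation}
for every scalar polynomial $\psi(x)$. We then call the tuple of forms $(c_j(0,\cdot))_{j\le k}$ the \emph{column} of the variation $\delta y=B\psi$.

\begin{prop}\label{count}
Let $G$ be a constructible set of pairs $(j^sy(0),\lambda)$, with $s$ fixed. Assume that, for every polynomial $y$ and every $\lambda$ with $(j^sy(0),\lambda)\in G$, there are $N'+1$ columns whose restrictions to some linear hyperplane $\Pi\subset\C^n$ are linearly independent. Then for every large $r$ there is a thin set $\Sigma\subset J^r$ with the following property. If $y$ is smooth near $0$, $(j^sy(0),\lambda)\in G$, and
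\begin{equation}\label{jets}
\partial^\alpha WT_j(y,\lambda)(0)=0,\qquad 1\le|\alpha|\le r-d,\quad 1\le j\le k,
\end{equation}
then $j^ry'(0)\in\Sigma$.
\end{prop}

\begin{proof}
For $r\ge s$ the conditions involve only $j^ry(0)$ and $\lambda$. Let $V_r$ be the constructible set of pairs $(y,\lambda)$ that satisfy them, with $y$ a polynomial of degree at most $r$. Let $\mathcal P_r$ be the space of scalar polynomials of degree at most $r$, and put
\[
D(r)=\dim\mathcal P_r=\binom{r+n}{n},\qquad \rho=r-d,\qquad \kappa=(N'+1)\max_jp_j .
\]

We estimate the rank of the Jacobian of the equations \eqref{jets} at an arbitrary point of $V_r$. Let $B_l$ and $c_{jl}$, $0\le l\le N'$, give the independent columns at that point. For $\psi_l\in\mathcal P_\rho$, the variation $\sum_lB_l\psi_l$ has degree at most $r$. By \eqref{WX} and \eqref{column}, it changes the $\rho$-jets of the $WT_j$, to first order, by
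\[
M\psi=\Big(j^\rho\sum_lW(c_{jl}\psi_l)(0)\Big)_{j\le k}.
\]
Let $0\ne\psi\in\ker M$, and let $\psi^{(e)}$ be the homogeneous part of $\psi$ of lowest degree $e$. The terms of degree $e-p_j$ in the $j$th component of $M\psi$ give
\begin{equation}\label{frozen}
\sum_lc_{jl}(0,A\nabla)\psi^{(e)}_l=0
\end{equation}
for every $j$ and every complex antisymmetric $A$. If $e<p_j$, this holds trivially.

By independence, there are $N'+1$ pairs $(j_i,\theta_i)$, with $\theta_i\in\Pi$, such that $\det[c_{j_il}(0,\theta_i)]\ne0$. Write $\Pi=\{\theta:\theta\cdot\xi_0=0\}$ and choose $\eta$ with $\eta\cdot\xi_0=1$. The antisymmetric matrices $A_i=\theta_i\eta^T-\eta\theta_i^T$ satisfy $A_i\xi_0=\theta_i$. Hence
\[
\Delta(\xi)=\det[c_{j_il}(0,A_i\xi)]
\]
is a nonzero homogeneous polynomial of degree at most $\kappa$. Cramer's rule applied to \eqref{frozen} yields $\Delta(\nabla)\psi_l^{(e)}=0$ for all $l$.

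The map $\Delta(\nabla):\mathcal P_\rho\to\mathcal P_{\rho-\deg\Delta}$ is onto, because its transpose is multiplication by $\Delta$. Its kernel thus has dimension at most $D(\rho)-D(\rho-\kappa)$. A finite dimensional space of vector valued polynomials has the same dimension as the span of the lowest homogeneous parts of its elements. Therefore
\[
\dim\ker M\le(N'+1)\big(D(\rho)-D(\rho-\kappa)\big),\qquad \operatorname{rank}M\ge(N'+1)D(\rho-\kappa).
\]
The omission of $\alpha=0$ in \eqref{jets} lowers the rank by a bounded amount.

The local dimension of an algebraic set is at most the dimension of the kernel of the Jacobian of its equations. The bound above is uniform on $V_r$, so
\[
\dim V_r\le(N+N')D(r)-(N'+1)D(r-d-\kappa)+C,
\]
with $C$ independent of $r$. Let $\Sigma$ be the Zariski closure of the image of $V_r$ under $(y,\lambda)\mapsto y'$. Then $\dim\Sigma\le\dim V_r$, and
\[
\operatorname{codim}\Sigma\ge(N'+1)D(r-d-\kappa)-N'D(r)-C=\frac{r^n}{n!}+O(r^{n-1}).
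\]
This exceeds $n$ for large $r$.
\end{proof}

Equations \eqref{jets} hold in particular when the $WT_j$ are constant near the origin. We apply the proposition at other points by translation.

\section{Reconstruction of a generic tensor field}

In this section $k$ is the number of moments, and we assume that
\begin{equation}\label{cases}
(n,m,k)=(3,2,2),\qquad\text{or}\qquad n\ge2,\quad m\ge2,\quad k=m+2 .
\end{equation}
For $r\ge km$, define a polynomial map $\Phi$ on the $r$-jets of fields of rank $m$ by
\[
\Phi(j^rf(x))=\big(\partial^\alpha W(f^j)(x)\big)_{|\alpha|\le r-km,\ 1\le j\le k}.
\]
By Proposition \ref{linear}, this vector is determined by the first $k$ moments. For two fields $f$ and $g$ we use the abbreviations
\[
P=Xf(0,\cdot),\qquad Q=X^2f(0,\cdot),\qquad h=(f-g)(0,\cdot).
\]
The linear map $j^2f(0)\mapsto(P,Q)\in S^{m+1}\times S^{m+2}$ is onto. Since $\dim S^{m+1}>n$, the jets with $P=0$ form a thin set.

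When $n=3$ and $m=2$, the jets for which $P$ and $Q$ are not coprime also lie in a thin set. Indeed, the pairs $(P,Q)$ form a space of dimension $25$. Those with a common factor of degree $1$, $2$, $3$ form sets of dimension at most $18$, $14$, $13$, and those with $P=0$ form a set of dimension $15$. Coprime ternary forms have finitely many common zeros in $\C\mathbb P^2$, so their restrictions to a generic plane $\Pi$ are again coprime.

\begin{prop}\label{pointwise}
Assume \eqref{cases}. There are $r$ and a thin set $\Sigma\subset J^r$ such that, for all complex jets $f,g\in J^r$,
\[
f\notin\Sigma,\quad \Phi(f)=\Phi(g)\qquad\Longrightarrow\qquad f(0,\cdot)=g(0,\cdot).
\]
\end{prop}

\begin{proof}
We apply Proposition \ref{count} with $y'=f$, $y''=g$, $N=N'=\dim S^m$, $d=km$ and $T_j=(f^j-g^j)/j$. The variation of $T_j$ is $f^{j-1}\delta f-g^{j-1}\delta g$. By \eqref{parts}, we have the columns
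\begin{align}
&\big(b\,X^i(f^{j-1})(0,\cdot)\big)_{j\le k}&&\text{from }\delta f=(-X)^i(b\psi),\quad b\in S^{m-i},\ 0\le i\le m,\label{colf}\\
&\big(b\,g^{j-1}(0,\cdot)\big)_{j\le k}&&\text{from }\delta g=-b\psi,\quad b\in S^m.\label{colg}
\end{align}
We write $S^p(\Pi)$ for the forms of degree $p$ on $\Pi$.

Suppose first that $(n,m,k)=(3,2,2)$. Let $G$ be the set where $h\ne0$ and $P,Q$ are coprime. Choose $\Pi$ so that both properties survive restriction. The columns are
\[
(b,bf)\ \text{and}\ (b,bg)\ \ (b\in S^2),\qquad (0,bP)\ \ (b\in S^1),\qquad (0,Q).
\]
On $\Pi$ they span a space of dimension
\[
3+\dim\big(hS^2(\Pi)+PS^1(\Pi)+\C Q\big).
\]
The space $hS^2(\Pi)$ has dimension three. If it contained $PS^1(\Pi)$ and $Q$, then $h$ would divide both $P$ and $Q$ on $\Pi$. Hence there are at least $7=N'+1$ independent columns.

Suppose next that $k=m+2$. Let $G$ be the set where $h\ne0$ and $P\ne0$, and choose $\Pi$ on which $hP$ does not vanish identically. For each $i$, let $b$ in \eqref{colf} run through forms that restrict to a basis of $S^{m-i}(\Pi)$. This gives $\sum_{i=0}^m\dim S^{m-i}(\Pi)=N'$ columns. Add one column \eqref{colg} with $b|_\Pi\ne0$. A linear relation between these columns gives forms $b_i\in S^{m-i}(\Pi)$ and $b_*\in S^m(\Pi)$ such that
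\begin{equation}\label{hermite}
\sum_{i=0}^mb_i(\theta)\,X^i[\varphi(f)](0,\theta)+b_*(\theta)\,\varphi(g(0,\theta))=0
\end{equation}
for all $\theta\in\Pi$ and all polynomials $\varphi$ of degree at most $m+1$.

Fix $\theta\in\Pi$ with $h(\theta)P(\theta)\ne0$, and take $\varphi(\sigma)=(\sigma-f(0,\theta))^e$. Then $X^i[\varphi(f)](0,\theta)$ is zero for $i<e$, and is $e!\,P(\theta)^e$ for $i=e$. The choice $e=m+1$ in \eqref{hermite} gives $b_*(\theta)=0$. The choices $e=m,m-1,\dots,0$ then give $b_m(\theta)=\dots=b_0(\theta)=0$ in turn. Such $\theta$ are dense in $\Pi$, so the relation is trivial.

In both cases Proposition \ref{count} provides a thin set. We obtain $\Sigma$ by adding to it a thin set containing the jets for which $P,Q$ are not coprime in the first case, and the jets with $P=0$ in the second.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{cases}, and let $r$ and $\Sigma$ be as in Proposition \ref{pointwise}. Let $f$ belong to the open dense set of fields of rank $m$ that avoid $\Sigma$ on $\ol\Omega$. Let $g$ be any smooth field of rank $m$.

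(i) If $I(f^j)=I(g^j)$, $1\le j\le k$, on all lines with directions in a nonempty open set, then $g=f$ in $\Omega$.

(ii) If these equalities hold on all lines missing a compact convex set $Z$, then $g=f$ in $\Omega\setminus Z$.

(iii) If $\Omega$ is Lipschitz and $\|g\|_{C^{r+1}(\ol\Omega)}\le L$, then
\[
\|f-g\|_{C(\ol\Omega)}\le C\Big(\max_{j\le k}\,\sup|I(f^j)-I(g^j)|\Big)^{\mu}.
\]
Here $\mu>0$ depends only on $n,m,k$, and $C$ depends also on $\Omega$, $f$ and $L$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{linear} to $F=f^j-g^j$. It gives $\Phi(j^rf(x))=\Phi(j^rg(x))$ for $x\in\Omega$ in case (i), and for $x\in\Omega\setminus Z$ in case (ii). Proposition \ref{pointwise} then gives $f(x,\cdot)=g(x,\cdot)$.

For (iii), let $E_i$ be finitely many polynomials whose common zero set is $\Sigma$, and let $h_\alpha$ be the coefficients of $h$. By Proposition \ref{pointwise}, each polynomial $E_i(f)h_\alpha$ on $J^r\times J^r$ vanishes where $\Phi(f)=\Phi(g)$. By Hilbert's Nullstellensatz, there is an integer $e\geq1$ such that every $(E_i(f)h_\alpha)^e$ lies in the ideal generated by the components of $\Phi(f)-\Phi(g)$. The function $\max_i|E_i(j^rf(x))|$ has a positive lower bound on $\ol\Omega$, and the jets of $f$ and $g$ are bounded. Thus
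\[
|f(x,\cdot)-g(x,\cdot)|^e\le C\,|\Phi(j^rf(x))-\Phi(j^rg(x))|.
\]

Let $\delta$ be the quantity in parentheses in (iii). By (i) and the bound on $g$, we may assume that $\delta$ is positive and small. Take $\epsilon=\delta^{1/(n+r+1)}$ in Proposition \ref{linear}(iii). We obtain $|f-g|\le C\epsilon^{1/e}$ at the points of $\Omega$ at distance more than $\epsilon$ from $\partial\Omega$. Since $\Omega$ is Lipschitz, each point of $\ol\Omega$ is joined to such a point by a segment in $\ol\Omega$ of length at most $C\epsilon$. The $C^1$ bounds extend the estimate to $\ol\Omega$, which proves (iii) with $\mu=1/(e(n+r+1))$.
\end{proof}

By continuity, (i) and (ii) remain true if $f$ avoids $\Sigma$ only on a dense subset of $\Omega$. For a strictly convex planar domain, (ii) shows that four moments on the chords of a boundary arc determine a generic strain in the convex hull of that arc.

Proposition \ref{pointwise} also gives the existence of an inversion formula. Over $\C$, a regular function on an irreducible variety that is constant on the fibers of a polynomial map is a rational function of that map \cite[AG 18.2]{Bo}. Apply this on $J^r\setminus\Sigma$ to the coefficients of $f(0,\cdot)$. We find a scalar polynomial $R_0$, with $R_0\circ\Phi\neq0$, and an $S^m$-valued polynomial $R$, such that
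\begin{equation}\label{formula}
R_0\big(\Phi(j^rf(x))\big)\,f(x,\cdot)=R\big(\Phi(j^rf(x))\big)
\end{equation}
for every smooth field $f$ and every $x$.

\subsection*{Reconstruction procedure}
Let $f$ be as in Theorem \ref{main}, with histograms known on all lines.
\begin{enumerate}
\item Compute the moments $I(f^j)$ for $1\le j\le k$.
\item Recover $W(f^j)$ in $\Omega$ by \eqref{slice}.
\item At a point $x\in\Omega$, differentiate to obtain the vector $\Phi(j^rf(x))$.
\item Solve the polynomial system $\Phi(z)=\Phi(j^rf(x))$ for $z\in J^r$. Every solution has constant term $f(x,\cdot)$. Where the factor $R_0$ does not vanish, \eqref{formula} gives the same value.
\end{enumerate}
The procedure is exact. Since it uses derivatives of high order, we make no claim about its numerical efficiency.

\section{Determination of a generic compatible strain}

For $f=Xv$ we have $W(-f)=Wf=0$ and $W((-f)^2)=W(f^2)$. Thus the local data of two moments cannot determine $f$. The next theorem finds the exact global ambiguity. By the \emph{measured lines} we mean all lines with directions in a fixed nonempty open set.

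\begin{theorem}\label{compatible}
Let $n\in\{2,3\}$. There is a thin set $\Sigma$ of jets of displacements with the following properties. Let $v$ avoid $\Sigma$ on $\Omega$, let $f=Xv$, and let $g$ be any smooth strain.

(i) For $n=3$, the first two moments of $f$ and $g$ agree on the measured lines if and only if either $g=f$, or $g=2K-f$ for a Killing tensor $K$ with $IK=If$ on those lines. There is at most one such $K$.

(ii) For $n=3$, if the first three moments agree on the measured lines, then $g=f$.

(iii) For $n=2$, if the first four moments agree on the measured lines, then $g=f$.
\end{theorem}

\begin{proof}
We apply Proposition \ref{count} finitely many times, always with $y'=v$, to systems that do not depend on the fields at hand. The set $\Sigma$ is the union of the resulting thin sets and of one more. Since $j^3v(0)\mapsto(P,Q)$ is onto, this last set can be chosen to contain the jets with $P=0$ and, for $n=3$, the jets for which $P,Q$ are not coprime.

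By Proposition \ref{linear}, $W(f^j)=W(g^j)$ in $\Omega$ whenever the $j$th moments agree. In particular $Wg=0$, so $g=Xw$ on each ball in $\Omega$. Write $\tilde P=Xg(0,\cdot)$. We first note that
\begin{equation}\label{nonconstant}
W(f^2)\ \text{is not constant on any ball in }\Omega.
\end{equation}
This follows from Proposition \ref{count} with $N'=0$, $T=(Xv)^2/2$ and $G=\{P\ne0\}$, because $\delta v=-b\psi$, $b\in S^1$, has the column $bP$.

(i) Sufficiency is Proposition \ref{mirror}, and the uniqueness of $K$ follows from the remark after \eqref{killing}. We prove necessity in four steps.

\emph{Step 1: $Xg=c\,Xf$ for a smooth function $c(x)$.} Take $y''=w$, $N'=3$ and $T=((Xv)^2-(Xw)^2)/2$. The variations $\delta v=-b\psi$, $\delta w=b\psi$ and $\delta v=X\psi$ have the columns
\[
bP,\qquad b\tilde P\qquad (b\in S^1),\qquad Q .
\]
Let $G$ be the set where $P,Q$ are coprime and $\tilde P$ is not a scalar multiple of $P$. Both properties survive restriction to a generic plane $\Pi$.

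If $PS^1(\Pi)\cap\tilde PS^1(\Pi)=\{0\}$, we have four independent columns. Otherwise $b_1P=b_2\tilde P$ on $\Pi$, with $b_1,b_2$ independent linear forms. Then $P=b_2q$ and $\tilde P=b_1q$ for a quadratic form $q\neq0$, and
\[
PS^1(\Pi)+\tilde PS^1(\Pi)=qS^2(\Pi).
\]
This space has dimension three, and it does not contain $Q$ by coprimality. Again there are four independent columns.

As $v$ avoids $\Sigma$, the jet of $(v,w)$ lies in $G$ at no point. Hence $Xg=c\,Xf$ in $\Omega$. The function $c$ is smooth because $Xf(x,\cdot)\ne0$ for all $x\in\Omega$.

\emph{Step 2: $c$ is affine.} We have $W(c\,X^2v)=W(Xg)=0$. Take $y''=c$, $N'=1$, $T=c\,X^2v$ and $G=\{X^2c(0,\cdot)\ne0\}$. By \eqref{parts}, $\delta v=b\psi$ has the column $b\,X^2c(0,\cdot)$. As $b$ runs through $S^1$, this gives two independent columns on a generic plane. Therefore $X^2c=0$ in $\Omega$.

\emph{Step 3: $c$ is constant.} Let $a=Xc$, a linear form in $\theta$ with constant coefficients. Since $X(cf-av)=c\,Xf=Xg$, there is a Killing tensor $K_0$ with
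\[
g=cf-av+K_0 .
\]
Now $cf=X(cv)-av$ and $Wg=0$, so $2W(av)=WK_0$ is constant. Take $N'=0$, $\lambda=a$, $T=av$ and $G=\{a\ne0\}$. The variation $\delta v=b\psi$ has the column $ab$. We conclude that $a=0$.

\emph{Step 4: $c=\pm1$.} We now have $g=cf+K_0$ and $K_0f=X(K_0v)$. The equality $W(f^2)=W(g^2)$ becomes
\[
(1-c^2)\,W(f^2)=W(K_0^2).
\]
The right side is constant, so $c^2=1$ by \eqref{nonconstant}. If $c=1$, the first moment gives $IK_0=0$ on the measured lines, and hence $g=f$. If $c=-1$, put $K=K_0/2$. Then $g=2K-f$, and the first moment gives $IK=If$.

(ii) By (i), it suffices to exclude $g=2K-f$. Put $u=f-K$, so that $Iu=0$ on the measured lines and
\[
f^3-g^3=6K^2u+2u^3 .
\]
By \eqref{killing}, equality of the third moments gives $I(u^3)=0$ on those lines, and so $W(u^3)=0$. Take $N'=0$, $\lambda=K$ and $T=(Xv-K)^3/3$. This is allowed because the Killing tensors of rank two form a finite dimensional, translation invariant space of polynomials. Let $G=\{u(0,\cdot)\ne0,\ P\ne0\}$. The variation $\delta v=-b\psi$ has the column $2b\,u(0,\cdot)P$. It follows that $u$ vanishes in $\Omega$, which contradicts $Xu=Xf\ne0$.

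(iii) Take $y''=w$, $N'=2$, and the fields $((Xv)^j-(Xw)^j)/j$ for $j=2,3,4$. Let $G$ be the set where $h$, $P$ and $\tilde P$ are all nonzero. Choose $\theta$ at which none of them vanishes, put $\Pi=\C\theta$, and choose $b\in S^1$ with $b(\theta)=1$. The variations $\delta v=-b\psi$, $\delta v=X\psi$ and $\delta w=b\psi$ have the columns
\[
\big(X(f^{j-1})\big)_j,\qquad\big(X^2(f^{j-1})\big)_j,\qquad\big(X(g^{j-1})\big)_j
\]
at $(0,\theta)$. A relation between them means that
\[
\beta_1X[\varphi(f)]+\beta_2X^2[\varphi(f)]+\beta_3X[\varphi(g)]=0\quad\text{at }(0,\theta)
\]
for all polynomials $\varphi$ of degree at most three. Taking $\varphi(\sigma)=(\sigma-f(0,\theta))^e$ with $e=3,2,1$ gives $\beta_3=\beta_2=\beta_1=0$ in turn.

Hence at each point of $\Omega$ either $f=g$ or $Xg=0$. If $f\ne g$ at some point, then $g$ is a Killing tensor on a ball around it. There $W(f^2)=W(g^2)$ is constant, contrary to \eqref{nonconstant}.
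\end{proof}

By Lemma \ref{generic}, the theorem applies to an open dense set of displacements. It also applies to a residual set of those vanishing on $\partial\Omega$, whose strains are invisible to $I$. For these $K=0$. The second moment then determines the strain up to one global sign, and the third moment fixes that sign.

\section{An explicit criterion and an example}

When the full histograms and the boundary values are available, a condition on first derivatives suffices.

\begin{theorem}\label{explicit}
Let $f$ and $g$ be $C^1$ fields of rank $m$ on $\R^n$, with $f=g$ on $\partial\Omega$. Let $\nu$ be a unit vector such that, for every $x\in\ol\Omega$, the form $Xf(x,\cdot)$ does not vanish identically on $\nu^\perp$. If $Hf=Hg$ on all lines with $|\theta\cdot\nu|<\epsilon$, for some $\epsilon>0$, then $f=g$ in $\Omega$.
\end{theorem}

\begin{proof}
Suppose that the open set $U=\{x\in\Omega:f(x,\cdot)\ne g(x,\cdot)\}$ is nonempty. Note that $f=g$ on $\partial U$. Let $B$ be the smallest closed ball with center $-\tau\nu$ that contains $\ol U$, and let $x_0\in\ol U\cap\partial B$. As $\tau\to\infty$, the normal to $B$ at $x_0$ tends to $\nu$. By compactness, the hypothesis on $Xf$ holds for all unit vectors close to $\nu$. For large $\tau$ there is therefore a unit vector $\theta_0$, tangent to $B$ at $x_0$, with $Xf(x_0,\theta_0)\ne0$ and $|\theta_0\cdot\nu|<\epsilon$.

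Choose $x_i\in U$ tending to $x_0$, and unit vectors $\theta_i$ tending to $\theta_0$, with $f(x_i,\theta_i)\ne g(x_i,\theta_i)$. The chords $\ell_i$ of $B$ through $x_i$ with direction $\theta_i$ shrink to $x_0$. The function $(f-g)(\cdot,\theta_i)$ vanishes at both ends of the component of $U\cap\ell_i$ containing $x_i$. Rolle's theorem and passage to the limit give $Xg(x_0,\theta_0)=Xf(x_0,\theta_0)$. Thus, for large $i$, we can orient $\ell_i$ so that both $f(\cdot,\theta_i)$ and $g(\cdot,\theta_i)$ increase along it.

On the rest of the line inside $\Omega$ these two functions coincide, so they have the same distribution on $\ell_i\cap\Omega$. Take $\sigma$ strictly between their values at $x_i$. One of the functions stays below $\sigma$ until after $x_i$, while the other exceeds $\sigma$ from $x_i$ on. Since $\Omega$ contains a neighborhood of $x_i$, their sublevel sets at $\sigma$ in $\ell_i\cap\Omega$ have different measures. This is a contradiction.
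\end{proof}

For strains in three dimensions and a fixed $\nu$, the hypothesis fails at a point exactly when the four coefficients of a binary cubic vanish. This defines a thin set of jets, both for general strains and for displacements. By Lemma \ref{generic}, the hypothesis holds on an open dense set in either class. The lines used are those obtained by rotating the sample about $\nu$ with arbitrarily small tilts.

As an example, consider the pure bending of a beam along the $x_1$-axis, with curvature $\gamma\ne0$ and Poisson ratio $\beta$:
\[
f=\gamma x_2\big(\theta_1^2-\beta\theta_2^2-\beta\theta_3^2\big),\qquad
Xf=\gamma\theta_2\big(\theta_1^2-\beta\theta_2^2-\beta\theta_3^2\big).
\]
The hypothesis holds with $\nu=e_3$, and it persists under $C^1$-small perturbations. The fields $f+Xv$, with $v$ small in $C^2$ and compactly supported in $\Omega$, all have the same longitudinal ray transform and the same surface strain. By Theorem \ref{explicit}, their histograms distinguish any two of them.

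\end{document}
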